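\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=3cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{note}[thm]{Notation}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ov}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Real curves of bidegree $(5,5)$ on the quadric ellipsoid\\
via doubled rational curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Manzaroli's classification of the real schemes of
separating and non-separating non-singular curves of bidegree $(5,5)$ on the
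quadric ellipsoid. Apart from three trivial cases, all the curves come from one
operation on the quadratic cone, applied at most three times: add a double
line, conic or twisted cubic to a curve, and perturb. The new ovals are
governed by a polynomial in one variable whose roots can be placed at will.
No dessins d'enfants and no classification of auxiliary curves are needed.
\end{abstract}

\tableofcontents

\section{Introduction}

The first part of Hilbert's sixteenth problem asks how the ovals of a real
plane curve of given degree can be arranged. The question makes sense on any
real surface, and we consider it on the quadric ellipsoid.

Let $A$ be a compact non-singular real curve of genus $g$ whose real part
$\R A$ has $l$ components, called \emph{ovals}. The Harnack--Klein inequality
says that $i=g+1-l$ is non-negative. One calls $A$ an \emph{$(M-i)$-curve}, or
an \emph{$M$-curve} if $i=0$. The curve is of \emph{type I} (separating) if
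$A\setminus\R A$ is disconnected, and of \emph{type II} otherwise. In the first
case $i$ is even, and each of the two halves of $A\setminus\R A$ induces a
\emph{complex orientation} on $\R A$. All $M$-curves are of type I.

\subsection{Quadric ellipsoid}

Let $X\subset\C P^3$ be a non-singular real quadric with $\R X\simeq S^2$.
Real curves of bidegree $(5,5)$ on $X$ are cut out by real quintic surfaces,
and the non-singular ones have genus $16$. The \emph{real scheme} of such a
curve $A$ is the topological type of the pair $(\R X,\R A)$. The components of
$\R X\setminus\R A$ are called \emph{regions}.

We use the customary notation: $p$ stands for $p$ empty ovals, $\ov{\mathcal S}$
for an oval surrounding $\mathcal S$, and $\sqcup$ for juxtaposition. For
integers $\alpha,\beta,\gamma\ge0$ we abbreviate
\[
(\alpha;\beta,\gamma)=\alpha\sqcup\ov\beta\sqcup\ov\gamma,
\qquad n=\alpha+\beta+\gamma .
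\]
This scheme has $n+2$ ovals. Two of them cut the sphere into an annulus and two
discs, which contain $\alpha$, $\beta$ and $\gamma$ empty ovals respectively.
On the sphere we have $(p-1;q,0)=p\sqcup\ov q=q\sqcup\ov p$.

Mikhalkin \cite{Mik} proved congruences for curves of odd bidegree on $X$, and
realized all but two of the maximal schemes which they allow in bidegree
$(5,5)$. Manzaroli \cite{Man} completed the classification, for every number of
ovals and for both types. We know of no other proof of her result. The purpose
of this paper is to give a simpler one.

\subsection{Main results}

In the four theorems below, a \emph{curve} is a non-singular real algebraic
curve of bidegree $(5,5)$ on $X$.

\begin{thm}[$M$-curves]\label{thm:M}
The real schemes of $M$-curves are exactly the $(\alpha;\beta,\gamma)$ with
$n=15$ and $\alpha\equiv1\pmod4$.
\end{thm}

\begin{thm}[$(M-1)$-curves]\label{thm:M1}
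The real schemes of $(M-1)$-curves are exactly the $(\alpha;\beta,\gamma)$ with
$n=14$ and $\alpha\equiv0$ or $1\pmod4$.
\end{thm}

\begin{thm}[$(M-2)$-curves]\label{thm:M2}
The real schemes of $(M-2)$-curves of type I (resp.\ II) are exactly the
$(\alpha;\beta,\gamma)$ with $n=13$ and $\alpha$ even (resp.\
$\alpha\not\equiv2\pmod4$).
\end{thm}

\begin{thm}[At most $14$ ovals]\label{thm:rest}
Among the real schemes with at most $14$ ovals, curves of type II realize
exactly $0$, $1$ and the $(\alpha;\beta,\gamma)$ with $n\le12$. Curves of type I
realize exactly
\begin{enumerate}[label=(\arabic*)]
\item the nest $\ov{\ov{\ov{\ov1}}}$;
\item the $(\alpha;\beta,\gamma)$ with $n\in\{5,9\}$ and $\alpha$ even, or with
$n\in\{7,11\}$ and $\alpha$ odd, other than $(7;0,0)=9$ and
$(4;1,0)=(0;5,0)=5\sqcup\ov1$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorems \ref{thm:M}--\ref{thm:rest}]
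Proposition \ref{prop:bezout} and Corollaries \ref{cor:cong} and
\ref{cor:orient} exclude everything that is not listed. Propositions
\ref{prop:typeI} and \ref{prop:typeII} realize everything that is listed.
\end{proof}

\begin{rem}
The lists in \cite{Man} are meant to consist of the schemes allowed by the
restrictions recalled in Section \ref{sec:restr}. Theorem \ref{thm:rest}
corrects two slips in the statement given in the arXiv version of that paper.
The relation $n=15-i$ is misprinted there. Also, the two exceptions in (2) are
not mentioned, although the complex orientation formula prohibits them
(Corollary \ref{cor:orient}).
\end{rem}

\subsection{Structure of the paper}

Section \ref{sec:restr} derives the lists from the same known restrictions as
in \cite{Man}. The substance of the theorems is the existence of the curves. In
\cite{Man} it rests on dessins d'enfants of trigonal curves, birational
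transformations of Hirzebruch surfaces, results on affine quintics and on
curves on the cone, and the patchworking theorems of Viro and Shustin. We keep
from \cite{Man} the reduction to the quadratic cone, reproved in Section
\ref{subsec:ell}. All the other tools are replaced by Proposition
\ref{prop:double}, which describes the curves
\[
F\lambda^2+\eps G\lambda+\eps^2H=0,
\]
where $\lambda=0$ is a smooth rational curve on the cone. Section
\ref{sec:constr} applies it to a few explicit polynomials.

The principle behind Proposition \ref{prop:double} is not new. It is a simple
case of patchworking \cite{Viro} in the form of a deformation to the normal
cone; see \cite{ST,BDIM}, and \cite{BBG} for multiple conics. Its type criterion
follows Fiedler's argument \cite{Fie}, and the local model at a tangency is the
simplest of Shustin's deformation patterns \cite{Shu}, which \cite{Man} also
uses. We prove the proposition directly. Moreover, \cite[Section 4.2]{Man}
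already obtains six schemes by gluing a bigonal curve with three movable ovals,
along a line, to curves of Orevkov and Shustin \cite{OS}. The main gain here
comes from doubling a \emph{twisted cubic}: this leaves ten ovals which can be
moved one at a time from one region to another, or omitted.

\section{Restrictions}\label{sec:restr}

In this section $A$ is a non-singular real curve of bidegree $(5,5)$ on $X$,
with $l\le17$ ovals.

\subsection{Restriction on nests}

The following consequence of B\'ezout's theorem is well known; see
\cite[4.9.2]{DK}.

\begin{prop}\label{prop:bezout}
The real scheme of $A$ is $0$, $1$, $(\alpha;\beta,\gamma)$ with $n\le15$, or
the nest $\ov{\ov{\ov{\ov1}}}$. In the last case $A$ is of type I.
\end{prop}

\begin{proof}
Consider the tree whose vertices are the regions and whose edges are the ovals.
The plane section through three points of $\R X\setminus\R A$ meets $A$ in at
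most ten points, and it meets twice each oval which separates two of the three
points. So any three vertices span a subtree with at most five edges. If the
tree contains a path of length five, it therefore equals this path. Otherwise
all vertices are within distance two of some vertex, and at most two neighbours
of that vertex are not leaves. This gives the list.

For the nest, take a point in each of the two extreme discs. Every real plane
through these points meets $A$ in ten real points. The pencil of planes thus
maps $A\setminus\R A$ onto $\C P^1\setminus\R P^1$, which is disconnected.
\end{proof}

\subsection{Congruences and complex orientations}

\begin{thm}[{Mikhalkin \cite[Theorem 1]{Mik}, in bidegree $(5,5)$}]
Let $\chi$ be the Euler characteristic of either of the two subsurfaces of
$\R X$ with boundary $\R A$. If $l=17$, then $\chi\equiv5\pmod8$. If $l=16$,
then $\chi\equiv5\pm1\pmod8$. If $l=15$ and $\chi\equiv1\pmod8$, then $A$ is of
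type I. If $A$ is of type I, then $\chi\equiv1\pmod4$.
\end{thm}

For the scheme $(\alpha;\beta,\gamma)$ we may take
$\chi=\alpha+(1-\beta)+(1-\gamma)=2\alpha+2-n$, which gives the following.

\begin{cor}\label{cor:cong}
Let $A$ have real scheme $(\alpha;\beta,\gamma)$. If $n=15$, then
$\alpha\equiv1\pmod4$. If $n=14$, then $\alpha\equiv0$ or $1\pmod4$. If $n=13$
and $A$ is of type II, then $\alpha\not\equiv2\pmod4$. If $A$ is of type I, then
$n$ is odd and $\alpha\equiv(n-1)/2\pmod2$.
\end{cor}

Let $A$ be of type I, with a fixed complex orientation. A pair of ovals is
\emph{positive} if their orientations are induced by an orientation of the
annulus between them, and \emph{negative} otherwise. Let $\Pi_\pm$ be the numbers
of such pairs. We use Zvonilov's formula \cite{Zv83,Zv91} in the form due to
Orevkov, as quoted in \cite[Section 2.2]{Man}.

\begin{prop}[Complex orientation formula]
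One has $2(\Pi_+-\Pi_-)=l-25$.
\end{prop}

\begin{cor}\label{cor:orient}
If $A$ is of type I, then $l\ge5$, with equality only for the nest. Moreover,
the real scheme of $A$ is neither $9$ nor $5\sqcup\ov1$.
\end{cor}

\begin{proof}
Since $\Pi_++\Pi_-=\binom l2$, the formula reads $4\Pi_+=l^2-25$. Hence $l\ge5$.
Orient $\R X$. Given ovals which bound disjoint discs, give each a sign by
comparing its orientation with that of its disc. Two of them form a positive
pair exactly when their signs agree.

If $l=5$, then $\Pi_+=0$, so no three ovals bound disjoint discs and $\R A$ is a
nest. The scheme $9$ would have $\Pi_+=14$, but it has at least
$\binom42+\binom52=16$ positive pairs. The scheme $5\sqcup\ov1$ would have
$\Pi_+=6$. This forces three of its six outer ovals to have each sign, and leaves
no positive pair containing the inner oval. But both signs then occur among the
five outer empty ovals, so there is such a pair.
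\end{proof}

\section{Construction tools}

\subsection{The quadratic cone}\label{subsec:cone}

Let $Q$ be the weighted projective plane with coordinates $[u:v:y]$ of weights
$1,1,2$. The map $[u^2+v^2:u^2-v^2:2uv:y]$ identifies it with the cone
$X_1^2+X_2^2=X_0^2$ in $\C P^3$. We work in the chart $u=1$ and write $x$ for $v$.
The real part of $Q$ without the vertex is a cylinder. We compactify it to a
sphere $S$ by adding a \emph{north pole} $y=+\infty$ and a \emph{south pole}
$y=-\infty$.

Give $x^iy^j$ the weight $i+2j$. A \emph{$k$-curve} is a non-singular curve on $Q$
defined by a real polynomial $F(x,y)$ of weight $2k$ in which $y^k$ occurs. In
other words, it is a transverse section of $Q$ by a real surface of degree $k$
which misses the vertex. Its real scheme is always taken in $S$. We allow the
empty $0$-curve $F=1$.

An \emph{axis of degree $d$} is a real curve $\Lambda=\{\lambda=0\}$ of one of the
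following kinds, with the indicated parameter $\tau$:
\[
\begin{array}{llll}
d=1:&\text{a line}&\lambda=x-c,&\tau=y;\\
d=2:&\text{a conic}&\lambda=y-c(x),\ \deg c\le2,&\tau=x;\\
d=3:&\text{a twisted cubic}&\lambda=y-c(x),\ \deg c=3,&\tau=x.
\end{array}
\]
Thus $\lambda$ has weight $d$. In $S$, the real part $\R\Lambda$ is a circle if
$d=2$, and an arc from pole to pole if $d$ is odd.

The restrictions of $1,x,x^2,y$ to $\Lambda$ span the polynomials in $\tau$ of
degree at most $d$. Hence \emph{every polynomial in $\tau$ of degree at most $dk$
is the restriction of a polynomial of weight at most $2k$}. For odd $d$, the
restriction has degree $dk$ if and only if $y^k$ occurs.

\subsection{From the cone to the quadric ellipsoid}\label{subsec:ell}

\begin{prop}[{cf.\ \cite[Section 3.2]{Man}}]\label{prop:ell}
For every $5$-curve there is a non-singular real curve of bidegree $(5,5)$ on
$X$ with the same real scheme and the same type.
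\end{prop}

\begin{proof}
Intersect the quintic surface which defines the curve with the ellipsoid
$X_1^2+X_2^2+\delta X_3^2=X_0^2$, for small $\delta>0$. By transversality this is a
deformation through non-singular real curves, so the type is preserved. In the
chart $X_0=1$, the real ellipsoid consists of an annulus $|X_3|\le R$, close to
the cylinder, and of two discs. For large $R$ these discs are close to the
vertex, so the surface misses them. Hence the real scheme is preserved.
\end{proof}

\subsection{Doubling an axis}

Let $A$ be a $k$-curve, and let $\Lambda$ be an axis of degree $d$ which is
transverse to $A$, except possibly for ordinary real tangencies. Put
\[
N=dk+\lceil d^2/2\rceil .
\]

\begin{defn}
A \emph{system of segments} is a non-empty set of at most $N$ disjoint closed
segments of $\R\Lambda$ whose interiors cover $\R A\cap\Lambda$. If $d$ is odd,
exactly one of the poles must be covered. Each segment $I$ must be of one of
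three kinds:
\begin{itemize}
\item \emph{free}: $I$ does not meet $A$;
\item \emph{simple}: $I$ meets $A$ at one point, transversally;
\item \emph{full}: $I\cap A=\Lambda\cap O$ for some oval $O$, and these points are
in \emph{unimodal order}. This means that, going once round $O$ from the first
of them, one meets them in increasing and then in decreasing order along $I$.
A tangency counts as two consecutive points.
\end{itemize}
\end{defn}

\begin{prop}[Doubling]\label{prop:double}
For every system of segments there is a $(k+d)$-curve $A'$ with the following
properties.
\begin{enumerate}[label=(\arabic*)]
\item Up to isotopy of $S$, the curve $\R A'$ differs from $\R A$ only as
follows. A thin empty oval appears around each free segment. Each full segment
$I$ cuts its oval into arcs, and each of these arcs is closed up near $I$ into a
separate oval. (A tangency contributes no arc of its own.)
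\item If there are fewer than $N$ segments, or if $k>0$ and $A$ is of type II,
then $A'$ is of type II.
\item Suppose that there are $N$ segments, that there is no tangency, and that
$A$ is of type I, with a fixed complex orientation. Whenever two consecutive
points of $\R A\cap\Lambda$ lie in different segments, suppose that the number of
free segments between them is even if $\R A$ crosses $\Lambda$ in the same
direction at both points, and odd otherwise. Then $A'$ is of type I, and it has
a complex orientation which agrees with that of $A$ away from $\Lambda$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{The equation.} Let $F$ define $A$, and let $f(\tau)$ be its restriction to
$\Lambda$. If $d=2$, change $(u,v)$ linearly so that $\tau=\infty$ lies outside the
segments. Then $\deg f=dk$ in all cases. The number $d(2k+d)$ equals $2N$ if
$d=2$, and $2N-1$ if $d$ is odd. So there is a real polynomial $D(\tau)$ of degree
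$d(2k+d)$, with simple roots and prime to $f$, which is non-negative exactly on
the segments. All its roots are real if and only if there are $N$ segments.

At each root $p$ of $f$ pick a square root $g(p)$ of $D(p)$, with conjugate values
at conjugate roots. This is possible because $D>0$ at the real roots of $f$. The
signs will be fixed below. By Hermite interpolation, these values are taken by
a real polynomial $g$ of degree at most $dk$ such that $f$ divides $g^2-D$. Write
\[
D=g^2-4fh,\qquad\text{so that}\quad \deg h=d(k+d).
\]
Extend $g$ and $h$ to real polynomials $G$ and $H$ of weights at most $2k+d$ and
$2k+2d$. For small $\eps>0$, define $A'$ by
\begin{equation}\label{eq:main}
F\lambda^2+\eps G\lambda+\eps^2H=0 .
\end{equation}
The monomial $y^{k+d}$ occurs, thanks to the first term if $d=2$ and to the last
term if $d$ is odd.

\smallskip
\emph{The complex curve.} Let $B$ be the compact non-singular curve
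$\eta^2=D(\tau)$. Its real part has one circle over each segment. The function
\begin{equation}\label{eq:w}
w=\frac{\eta-g}{2f}\qquad\text{satisfies}\qquad fw^2+gw+h=0 .
\end{equation}
For finite $\tau$, it is infinite only at the \emph{marked points}
$\hat p=(p,-g(p))$, where $p$ is a root of $f$. Away from these points,
$\eta=2fw+g$ identifies $B$ with the curve $fw^2+gw+h=0$.

Away from $\Lambda$, the curve $A'$ is a small perturbation of $A$. Near
$\Lambda\setminus A$, equation \eqref{eq:main} forces $\lambda=O(\eps)$. After the
substitution $\lambda=\eps w$ it becomes, for bounded $w$, a small perturbation of
$fw^2+gw+h=0$. If $d=2$, the same holds at $\tau=\infty$ in the chart $v=1$.

If $d$ is odd, then $\tau=\infty$ is the vertex. Near it, $Q$ is the quotient of
the plane $y=1$ by $(u,v)\mapsto(-u,-v)$, and $\Lambda$ lifts to a smooth curve
through the origin. At the origin $FH\ne0$, while $G$, homogenized to the odd
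weight $2k+d$, vanishes. So the equation in $w$ has two simple non-zero roots,
and $A'$ lifts to two disjoint discs parallel to $\Lambda$, which the involution
exchanges. Their image is a single disc, matching the point of $B$ at infinity.
Its real part, read in the real planes $y=\pm1$, is an arc which turns around
the covered pole.

It remains to look near a root $p$ of $f$, where $\lambda$ and $z=1/w$ are both
small. There $A'$ is given by
\[
F+Gz+Hz^2=0,\qquad \lambda z=\eps .
\]
If $p$ is a simple root, the first equation expresses $\tau$ as a function of
$(\lambda,z)$. So this part of $A'$ is the annulus $\lambda z=\eps$, a neck which
joins $A$ at $p$ to $B$ at $\hat p$.

If $p$ is a double root, we give $g(p)$ the sign of $F_\lambda(p)$, the derivative
being taken in the coordinates $(\tau,\lambda)$. By the Morse lemma with
parameters, we can replace $\tau$ by a real coordinate $\xi$ in which the first
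equation is
\[
\pm\xi^2=\varphi(\lambda,z)=F_\lambda(p)\,\lambda+g(p)\,z+\cdots .
\]
On the annulus $\lambda z=\eps$, the function $\varphi$ has two simple non-real
zeros, and it has opposite signs on the two real branches. So this part of $A'$
is non-singular, and its real part consists of two arcs, $\xi>0$ and $\xi<0$.
They join $\R A$ to $\R B$ on the sides $\tau>p$ and $\tau<p$. Altogether, $A'$ is
non-singular.

\smallskip
\emph{Proof of (1).} Over a free segment, the circle of $\R B$ gives a thin oval.
Over a simple segment, the circle with its marked point removed is an arc which
reconnects the two branches of $\R A$, so nothing changes up to isotopy.

Let $I$ be a full segment, with oval $O$. Orient $O$ and the circle of $\R B$ over
$I$ by
\[
(\dot\tau,\dot\lambda)=(-F_\lambda,F_\tau)\qquad\text{and}\qquad\dot\tau=\eta
\]
respectively. The circle runs along $I$ forwards where $\eta>0$ and backwards
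where $\eta<0$. Since the order on $O$ is unimodal, we can choose the signs of
the $g(p)$ so that the points $\hat p$ on the circle have the same cyclic order as
the points $p$ on $O$. At a tangency we put $\hat p$ on the half which runs in the
same direction as $O$; this is the sign required above.

Near $\hat p$ we have $z\sim f/\eta$. So at a simple root both $\dot\lambda$ and
$\dot z$ equal $f'(p)$. The neck joins $\lambda>0$ to $z>0$. It therefore joins the
branch leaving $p$ to the branch leaving $\hat p$, and likewise for the arriving
branches. The same holds at a tangency. Hence the arc of $O$ from $p$ to the next
point $q$ forms an oval together with the arc of $\R B$ from $\hat p$ to $\hat q$.

\smallskip
\emph{Proof of (2).} Suppose that $D$ has a non-real root. Take a loop around
this root alone, based at a real point where $D<0$ and otherwise non-real. It
lifts to a path in $B\setminus\R B$ joining two conjugate points. If $A$ is of
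type II, there is such a path in $A\setminus\R A$. In either case the path can be
moved off the necks, and it persists in $A'\setminus\R A'$.

\smallskip
\emph{Proof of (3).} Now all branch points of $B$ are ends of segments, so
$\sqrt D$ has a single-valued branch on the complement of the segments. The
halves of $B$ are $\eta=\pm\sqrt D$. The boundary value of $\sqrt D$ from the upper
half-plane changes sign from each segment to the next. So a complex orientation
of $B$ is given by $\dot\tau=(-1)^j\eta$ over the $j$-th segment, and for this
orientation $\dot z=(-1)^jf'(p)$ at $\hat p$.

A real neck joins $\operatorname{Im}\lambda>0$ to $\operatorname{Im}z<0$. Thus all
real necks pair the halves of $A$ with those of $B$ in the same way, provided
that the sign of $(-1)^jf'(p)\dot\lambda(p)$ does not depend on the real root $p$.
Here $\dot\lambda$ refers to the complex orientation of $A$. The sign of $f'$
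alternates from root to root. Within one segment so does that of $\dot\lambda$,
because all the points lie on one oval. Between segments, the required condition
is our hypothesis.

Finally, the two points of $B$ over a non-real root $p$ lie in different halves.
Choose $g(p)$ so that $\hat p$ lies in the half paired with the half of $A$
containing $p$. Then $A'\setminus\R A'$ has two components, each made of a half of
$A$ and a half of $B$.
\end{proof}

\begin{rem}\label{rem:read}
The ovals created at a full segment form the double of a system of disjoint
chords in a disc. So, apart from the interiors of the thin ovals, \emph{the
regions of $A'$ correspond to the components of the complement in $S$ of $\R A$
and the full segments}, with the same adjacencies along arcs of $\R A$.
Prolonging the first or last segment to a pole does not affect the resulting
real scheme. We therefore mention the covered pole only when it matters.
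\end{rem}

\begin{rem}\label{rem:contact}
Suppose that $\Lambda$ has a real contact of order $\mu$ with an oval $O$. By
Section \ref{subsec:cone}, every small perturbation of $f$ comes from a small
perturbation of $F$. So we can \emph{split} the contact into $m$ real and $\mu-m$
non-real transverse intersections, for any $m\le\mu$ with $m\equiv\mu\pmod2$. The
real points are consecutive on both $O$ and $\Lambda$, and they bound $m-1$ small
digons. If they lie in a full segment, doubling turns the digons into empty
ovals, alternately on the two sides of the remaining strand. The first and the
last of these ovals lie in the regions which contain the adjacent parts of the
axis. We can also suppress any pairwise non-adjacent digons, by giving $f$ double
roots in their place.
\end{rem}

\section{Construction}\label{sec:constr}

By Proposition \ref{prop:ell} it suffices to construct $5$-curves. We use the
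following values of $N$.
\[
\begin{array}{c|cccccc}
(k,d)&(0,3)&(2,2)&(3,1)&(2,3)&(3,2)&(4,1)\\\hline
N&5&6&4&11&8&5
\end{array}
\]

\begin{note}
The letters $r,s,t$ denote non-negative integers. A member of one of the families
(a)--(e) below is \emph{saturated} if the upper bounds imposed on $r,s,t$ are all
attained.
\end{note}

\subsection{Doubling a twisted cubic}

\begin{prop}\label{prop:cubic}
The following real schemes are realized by $5$-curves.
\[
\begin{array}{lll}
\mathrm{(a}_{ij}\mathrm)&(i+j+r;\,i+s,\,j+t),\quad ij\in\{00,10,20,11\},&r+s+t\le9;\\
\mathrm{(b)}&(1;\,3+s,\,1+t)\ \text{ and }\ (0;\,2+s,\,1+t),&s+t\le10;\\
\mathrm{(b')}&(0;\,3+s,\,1+t),&s+t\le10;\\
\mathrm{(c)}&(2+j+s)\sqcup\ov j,\quad j\in\{0,1,2\},&s\le10;\\
\mathrm{(c')}&(4+s)\sqcup\ov j,\quad j\in\{0,1\},&s\le10.
\end{array}
\]
The unsaturated members are realized in type II. The saturated members of
$\mathrm{(b)}$ and $\mathrm{(c)}$, and those of $\mathrm{(a)}$ with $r$ even, are
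realized in type I.
\end{prop}

\begin{proof}
We double a twisted cubic $\Lambda$, starting from a $2$-curve $A$; here $N=11$.

\smallskip
\emph{Family (a).} Let $f=(x-1)^3(x+1)^3$ or $f=(x-1)^5(x+5)$. Then $x^6-f$ equals
\[
3x^4-3x^2+1\qquad\text{or}\qquad15x^4-40x^3+45x^2-24x+5 .
\]
These quartics are positive on $\R$. Indeed, where $f>0$, the six linear factors
of $f$ have the same sign and arithmetic mean $x$, so $f<x^6$. They are not
squares, so their roots are simple. Thus $y^2=x^6-f$ is a $2$-curve $A$. Its two
ovals are graphs over the circle $\R\cup\{\infty\}$ of values of $x$. Its halves
are $\pm\operatorname{Im}x>0$, so it is of type I, and a complex orientation
directs both ovals by increasing $x$.

The axis $y=x^3$ meets $A$ at the roots of $f$. It has a contact of order $3$ or
$5$ with the upper oval, and meets the lower oval with multiplicity $3$ or $1$.
Split these into $2i+1$ and $2j+1$ real points, and cover the two groups by two
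segments. By Remark \ref{rem:contact}, the digons give $i$ empty ovals on each
side of the upper oval, and $j$ on each side of the lower one. Add $r$ free
segments between the two ovals, $s$ above them and $t$ below them. This gives
$\mathrm{(a}_{ij}\mathrm)$. At the last point of the lower group and at the first
point of the upper group, $\Lambda$ crosses $\R A$ upwards. So the parity
condition of Proposition \ref{prop:double}(3) says that $r$ is even.

\smallskip
For the other families we take
\[
A:\ y^2=4a(x)b(x),\qquad\Lambda:\ y=a(x)+b(x),\qquad\text{so that}\quad f=(a-b)^2 .
\]
Here $a$ is cubic, $b$ is linear, and $ab$ has four distinct real roots. Then $A$
has genus one and two ovals, so it is of type I. We use only one non-free
segment, so the parity condition is void.

\smallskip
\emph{Families (b), (b$'$).} Let $a=x^3-x$ and $b=11x-16$. Then
$f=(x+4)^2(x-2)^4$. One oval of $A$ lies over $[0,1]$, above $\Lambda$. The other
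oval $O$ lies over the interval which runs from $16/11$ through $\infty$ to $-1$.
It contains both contacts, and each of its two arcs between them crosses the
line $x=\infty$ once.

Split the contacts into two and four real points, and cover all six by one
segment. Each group is consecutive on $O$, so the order is unimodal. After
doubling, the two long arcs of $O$ become ovals which separate the poles. They
cut $S$ into a northern disc, an annulus and a southern disc. The two parts of
$\R\Lambda$ outside the segment lie in the two discs. By Remark
\ref{rem:contact}, the digon at $x=-4$ gives an oval in the southern disc. The
three digons at $x=2$ give two ovals in the northern disc and one in the annulus.
The oval over $[0,1]$ is in the northern disc, since a vertical ray joins it to
the north pole. With $s$ free segments in the north and $t$ in the south we get
$(1;3+s,1+t)$.

Suppressing the middle digon at $x=2$ gives $(0;3+s,1+t)$. Splitting the contact
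at $x=2$ into only two real points gives $(0;2+s,1+t)$.

\smallskip
\emph{Families (c), (c$'$).} Let $a=x^3-7x+6=(x-1)(x-2)(x+3)$ and $b=6-7x$. Then
$f=x^6$. The axis runs from pole to pole outside both ovals, and touches one of
them. Split the contact into $2j+2$ real points, cover them by one segment, and
add $s$ free segments. The digons give $j+1$ ovals outside the touched oval and
$j$ inside it, which is (c). Starting from six points and suppressing one or both
of the inner digons, we get (c$'$).

In all cases the types are given by Proposition \ref{prop:double}(2) and (3).
\end{proof}

\subsection{Doubling a conic or a line}

Doubling a twisted cubic with $k=0$ gives a $3$-curve whose real part consists of
thin ovals around at most five arbitrarily chosen segments, one of which reaches
a pole. We call such a curve a \emph{chain}. A chain with fewer than five ovals is
of type II.

\begin{prop}\label{prop:conicline}
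The following real schemes are realized by $5$-curves.
\[
\begin{array}{lll}
\mathrm{(d)}&(2+r;\,1+s,\,1+t)\ \text{ and }\ (2+r+s+t;\,1,1),&r\le7,\ s+t\le4;\\
\mathrm{(e)}&(1+r;\,5+s,\,1+t)\ \text{ and }\ (6+s+t)\sqcup\ov{2+r},&r\le4,\ s+t\le4.
\end{array}
\]
The saturated members are $M$-curves, and the others are realized in type II.
\end{prop}

\begin{proof}
Saturated members have $17$ ovals. For any other member, one of the doublings
below uses fewer than $N$ segments, so the final curve is of type II by
Proposition \ref{prop:double}(2). It remains to find the real schemes.

\smallskip
\emph{Family (d).} Take a chain along $y=x^3-x$ with one segment over $[-2,2]$,
with $s$ segments before it and $t$ after it. Let $O$ be the oval around the
first-named segment. The conic $y=0$ meets $O$ in six points, two near each of
$x=-1,0,1$. Number them $1,\dots,6$ from left to right. Their order on $O$ is
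$1,4,5,6,3,2$. The arcs $14$, $23$, $56$ lie above the conic, together with $t$
ovals, which are outside these arcs. The arcs $36$, $45$, $12$ lie below it,
together with $s$ ovals, again outside the arcs.

Double the conic, with $r\le7$ free segments placed in one of the six intervals
between these points, and one full segment covering the rest of the conic. We use
two choices of this interval. The order is unimodal for both: in the second, the
points lie along the full segment as $4,5,6,1,2,3$.
\begin{itemize}
\item Take the interval between $6$ and $1$. The region containing it holds
$r+s+t$ empty ovals and is bordered by the arcs $12$, $56$, $14$, $36$. The first
two become empty ovals. The last two become ovals around $23$ and around $45$. We
get $(2+r+s+t;1,1)$.
\item Take the interval between $3$ and $4$. The region containing it holds $r$
empty ovals and is bordered by the arcs $23$, $45$, $14$, $36$. The first two
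become empty ovals. Beyond $14$ lie $56$ and $t$ ovals, and beyond $36$ lie $12$
and $s$ ovals. We get $(2+r;1+s,1+t)$.
\end{itemize}

\emph{Family (e): an auxiliary $4$-curve.} Take a chain $A$ with an oval $O_0$
around the south pole and $r\le4$ further ovals. A line through an interior point
of the segment of $O_0$ meets $O_0$ twice near that point. Since $O_0$ separates
the poles, they meet a third time. After a translation, the line is $x=0$ and the
three points are $0<y_1<y_2<y_3$. We normalize $f=\prod(y-y_i)$.

Double this line, with a full segment $I\supset[0,+\infty]$ and three free
segments below it. Three marked points can be put in either cyclic order on one
half of the circle over $I$, so we may give all $g(y_i)$ the same sign. Reflecting
$x\mapsto-x$ if necessary, we assume $g(y_i)>0$. Call the resulting $4$-curve $C$.
Its polynomials $D$ and $g$ will be specified below.

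The arcs $y_1y_2$ and $y_2y_3$ of $O_0$ bound digons with the line. These contain
no oval of $A$, since a vertical line through such an oval would meet $A$ four
times. So the two arcs give empty ovals of $C$, lying in the former southern and
northern regions of $A$ respectively.

The arc $y_3y_1$ gives an oval $O$. It is closed up by two arcs of $\R B$:
\begin{itemize}
\item $\Gamma_-$, which runs from $\hat y_3$ to $y=+\infty$ with $\eta<0$;
\item $\Gamma_+$, which runs from $\hat y_1$ down to the end of $I$, and then to
$y=+\infty$ with $\eta>0$.
\end{itemize}
These two are connected by the arc which turns around the north pole. By
\eqref{eq:w}, and since $\deg D=7>2\deg g$, we have $w\to\pm\infty$ at both ends of
$\Gamma_\pm$. From the former northern region one reaches either pole by crossing
$O$ once. So one side of $O$, its \emph{interior}, contains $r+1$ empty ovals. The
other side contains both poles and $1+3=4$ empty ovals. We now choose $D$ and $g$
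in two ways, and in each case double a second line.

\smallskip
\emph{First choice.} Let $g=(y+1)(y+2)(y+3)$ and $h=-\delta y^4$, with $\delta>0$
small. Then $D=g^2+4\delta y^4f$ is negative at $-\infty,-3,-2,-1$ and positive at
$-4,-\frac52,-\frac32,0$. So it has seven negative roots, as required. The
restriction of \eqref{eq:main} to $x=0$ is $\eps^2h$. Hence this line meets $C$
only at the point $y=w=0$ of $\Gamma_+$, where it has a contact of order four with
$O$ from the exterior. Split the contact into four real points, and double the
line with one full segment and $s+t\le4$ free ones. The digons add two ovals to
the exterior and one to the interior. We get $(6+s+t)\sqcup\ov{2+r}$.

\smallskip
\emph{Second choice.} Let $D=y\prod_{j=1}^6(1+j\delta y)$, with $\delta>0$ small,
and let $g$ be the polynomial of degree at most two with $g(y_i)=\sqrt{D(y_i)}$.
We claim that $w$ crosses some value $c$ twice on each of $\Gamma_+$ and
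$\Gamma_-$.

Consider the limit $\delta=0$, where $y=\eta^2$. Put $\eta_i=\sqrt{y_i}$ and
$\sigma=\eta_1+\eta_2+\eta_3$. The non-zero polynomial $\eta-g(\eta^2)$ vanishes at
the $\eta_i$ and has no cubic term. So it has degree four, its last root is
$-\sigma$, and
\[
w=\frac{\kappa\,(\eta+\sigma)}{(\eta+\eta_1)(\eta+\eta_2)(\eta+\eta_3)} .
\]
In this limit $\Gamma_+=\{\eta>-\eta_1\}$ and $\Gamma_-=\{\eta<-\eta_3\}$. Since
$w\to+\infty$ on $\Gamma_+$ at $\hat y_1$, the constant $\kappa$ is positive. Thus
$w>0$ at the points $\eta<-\sigma$ of $\Gamma_-$, while $w\to0$ on $\Gamma_+$ as
$\eta\to+\infty$. So for some $c>0$ we have $w>c$ at a point of $\Gamma_-$ and $w<c$
at a point of $\Gamma_+$. Both inequalities persist for small $\delta>0$. The claim
follows from the behaviour of $w$ at the ends of $\Gamma_\pm$.

The line $L=\{x=\eps c\}$ therefore meets $O$ in four points, and these are all its
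intersections with $C$. They cut $O$ into two short arcs, one on each of
$\Gamma_\pm$, and two long arcs which go round the cylinder from one side of $L$ to
the other. A short arc cannot enclose an end of a long arc, so its ends are
consecutive on $L$. Hence one short arc joins the two lower points, the other
joins the two upper points, and the order is unimodal.

Double $L$, with a full segment $J$ just covering the four points, $s$ free
segments below it and $t$ above it. The long arcs become ovals which separate the
poles. The segment $J$ cuts the interior of $O$ into two digons and a band, and the
band becomes the annulus. The digons give one oval in the southern disc and one in
the northern disc. Now $J$ and the digons lie in a thin neighbourhood $U$ of $I$.
The $r+1$ interior ovals are not contained in $U$, so they lie in the band. The
four exterior ovals can be joined to the south pole outside $U\cup O$, so they lie
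in the southern disc. We get $(1+r;5+s,1+t)$.
\end{proof}

\subsection{Curves with few ovals}

\begin{prop}\label{prop:few}
The schemes with $n=5$ or $7$ in Theorem \ref{thm:rest}(2), and the nest, are
realized in type I by curves of bidegree $(5,5)$ on $X$. The schemes $0$ and $1$
are realized in type II.
\end{prop}

\begin{proof}
The $2$-curve $y^2=1+x^4$ is of type I, with both ovals directed by increasing $x$.
Double a conic, using six segments and covering each real intersection by a simple
one. The conic $y=2$ crosses the upper oval twice and misses the lower one. Put one
free segment on one of its two arcs, and three on the other. The conic $y=2x$
crosses each oval twice. Put one free segment above the ovals and one below. By
Proposition \ref{prop:double}(3) we obtain $4$-curves of type I with schemes
\[
(\alpha;\beta,\gamma)=(1;3,0),\quad(3;1,0),\quad(0;1,1).
\]
Take a general line which crosses the conic outside the segments. Its real
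intersections with the $4$-curve are two points, one on each of the original ovals,
and these ovals cross it in the same direction. Doubling this line with two simple
and three free segments gives $(\alpha+r;\beta+s,\gamma+t)$ in type I, whenever
$r+s+t=3$ and $r$ is even. Up to exchanging $\beta$ and $\gamma$, this covers all
the required schemes with $n=5$ or $7$, except $(2;3,0)=3\sqcup\ov3$.

For this last scheme, take the $3$-curve
\[
y(y^2-1-x^4)+\delta(x^4-1)(x^2-4)=0
\]
with $\delta\neq0$ small. Its three ovals are graphs over the circle of values of
$x$, so it is of type I. The conic $y=0$ crosses the middle oval four times and
misses the others. Double it with eight segments, alternately simple and free. This
adds two ovals on each side of the middle one, and the result is of type I.

Finally, take five parallel real planes transverse to $X$, of which none, one or
all meet $\R X$. The union of their sections has no real singular point. A general
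small real perturbation is non-singular and realizes $0$, $1$ or the nest. The
types are given by Corollary \ref{cor:orient} and Proposition \ref{prop:bezout}.
\end{proof}

\subsection{End of the proof}

It remains to compare our families with the lists. We always assume
$\beta\ge\gamma$.

\begin{prop}\label{prop:typeI}
Every scheme of Theorem \ref{thm:M}, and every scheme listed for type I in Theorems
\ref{thm:M2} and \ref{thm:rest}, is realized in type I.
\end{prop}

\begin{proof}
By Proposition \ref{prop:few} we may assume $n\ge9$. The table shows, for each
remaining scheme, a family of which it is a saturated member. In the families (a),
the parameter $r=\alpha-i-j$ is even.
\[
\begin{array}{c|l|c}
n&\text{schemes}&\text{family}\\\hline
15&\alpha=1,\ \gamma\ge1&\mathrm{(b)}\\
&\alpha=5,\ \gamma\ge1;\quad(5;10,0)=(9;6,0)=10\sqcup\ov6&\mathrm{(e)}\\
&\alpha=9,\ \gamma\ge1;\quad(13;1,1)&\mathrm{(d)}\\
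&(1;14,0)=(13;2,0)=14\sqcup\ov2&\mathrm{(c)}\\\hline
13&\alpha=0,\ \gamma\ge1&\mathrm{(b)}\\
&\alpha=2,4,6,8,10&\mathrm{(a_{20})}\\
&(0;13,0)=(12;1,0)=13\sqcup\ov1&\mathrm{(c)}\\\hline
11&\alpha=1,3,5,7,9&\mathrm{(a_{10})}\\
&(11;0,0)=12\sqcup\ov0&\mathrm{(c)}\\\hline
9&\alpha=0,2,4,6,8&\mathrm{(a_{00})}
\end{array}
\]
Propositions \ref{prop:cubic}, \ref{prop:conicline} and \ref{prop:ell} conclude the
proof.
\end{proof}

\begin{prop}\label{prop:typeII}
Every scheme of Theorem \ref{thm:M1}, and every scheme listed for type II in
Theorems \ref{thm:M2} and \ref{thm:rest}, is realized in type II.
\end{prop}

\begin{proof}
The schemes $0$ and $1$ were treated in Proposition \ref{prop:few}. For the others
it suffices to find an unsaturated member of a family. If $n=14$, or if $n=13$ and
$\alpha$ is odd, any member will do, because Corollary \ref{cor:cong} excludes
type I. The family $\mathrm{(a_{00})}$ settles $n\le8$, so let $9\le n\le14$.

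Suppose first that $\gamma\ge1$.
\begin{itemize}
\item If $\alpha=0$ or $1$, then $\beta\ge4$. Use (b$'$) or (b) respectively; the
member is unsaturated unless $n=14$.
\item If $\alpha\ge2$, and either $n\le12$, or $n=13$ with $\alpha$ odd, use
$\mathrm{(a_{11})}$.
\item There remain $\alpha\in\{4,5\}$ with $\beta+\gamma\in\{9,10\}$, then
$\alpha\in\{8,9\}$ with $\beta+\gamma\in\{5,6\}$, and $(12;1,1)$. The first group
lies in (e) and the others in (d). They are unsaturated since $n<15$.
\end{itemize}
If $\gamma=0$, write the scheme as $p\sqcup\ov q=(p-1;q,0)$ with $p\ge q$ and
$p+q=n+1$.
\begin{itemize}
\item If $q\le2$, then $8\le p\le14$. Use (c) if $q=2$, and (c$'$) otherwise. The
only saturated members needed are $(13;0,0)$ and $(13;1,0)$, for which type I is
excluded.
\item If $q\ge3$, and either $n\le12$, or $n=13$ with $p-1$ odd, use
$\mathrm{(a_{20})}$.
\item There remain $9\sqcup\ov5$, $9\sqcup\ov6$ and $10\sqcup\ov5$, which are
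unsaturated members of (e).\qedhere
\end{itemize}
\end{proof}

\end{document}
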